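\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Mb}{\overline{\mathfrak{M}}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\So}{\mathcal{S}^{\circ}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The supermoduli space of stable super Riemann surfaces\\ as an explicit quotient}
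\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the Deligne--Mumford compactification of genus zero supermoduli space, with arbitrary Neveu--Schwarz and Ramond punctures, as an explicit quotient. The transition functions, the universal curve and the infinitesimal action are given by closed formulas. This extends the theorem of Ott and Voronov on smooth curves with only Ramond punctures. We also present the compactified supermoduli space of every genus as the quotient of an odd vector bundle by an explicit foliation.
\end{abstract}

\tableofcontents

\section{Introduction}

Amplitudes in superstring theory are integrals over moduli spaces of super Riemann surfaces. Such a surface may carry Neveu--Schwarz (NS) punctures, which are marked points, and an even number of Ramond punctures, which are divisors where the superconformal structure degenerates. The singularities of an amplitude come from nodal surfaces. One therefore needs the moduli superstack $\Mb_{g,n,2r}$ of \emph{stable} super Riemann surfaces of genus $g$ with $n$ NS and $2r$ Ramond punctures. Deligne \cite{Del} introduced this compactification. Felder, Kazhdan and Polishchuk \cite{FKP} and Moosavian and Zhou \cite{MZ} proved that it is a smooth proper Deligne--Mumford superstack; see also \cite{OttArtin}.

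Concrete descriptions are harder to come by. For smooth curves of genus zero with only NS punctures, one divides a configuration space of $\mathbb{P}^{1|1}$ by the orthosymplectic group \cite{Wit}. For smooth curves of genus zero with only Ramond punctures, the main theorem of Ott and Voronov \cite{OV} gives a quotient presentation. They start from a weighted projective superline, take its universal deformation, parametrize the superconformal structures on it, and divide by its automorphisms. This approach relies on all the curves being deformations of one smooth supercurve, which is no longer true on the boundary.

In this paper we give a quotient description of the whole of $\Mb_{0,n,2r}$, for all $n$ and $r$ with $N:=n+2r\ge 3$. Here is the construction.

We start from the ordinary stack $\Sb$ of stable spin curves $(C,L)$. Each $C$ has a unique logarithmic differential $a$ with residue $1$ at the first $N-1$ punctures. The $N-2$ zeros of $a$ may collide with each other, but they never meet a node or a puncture. Let $Z$ be the divisor of zeros, and let $\bW$ be the odd vector bundle over $\Sb$ with fiber $H^0(L|_Z)$. Where $C$ is smooth and the zeros $c_j$ are simple, $\bW$ has local coordinates $(v_j\,|\,\xi_j)$. The $v_j$ are the values of $\int a$ at the $c_j$, up to a common constant. The $\xi_j$ are the values of a section of $L|_Z$ in the frames $d\zeta_j^{1/2}$, where $a=\zeta_j\,d\zeta_j$ near $c_j$.

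Over an affine open set $U\subset\overline{M}_{0,N}$, extend the tautological section of $L|_Z$ linearly to a section $\psi$ of $L$ near $Z$. Let $\psi_{j,m}$ be its Taylor coefficients in $\zeta_j$, and make the substitution
\[
\tau_U:\qquad v_j\mapsto v_j+\psi_{j,0}\psi_{j,1},\qquad
\xi_j\mapsto \psi_{j,0}+\half\psi_{j,0}\psi_{j,1}\psi_{j,2}.
\]
The map $\tau_U$ may have poles where zeros collide, but the maps $\tau_{U_2}^{-1}\tau_{U_1}$ are regular. They reglue $\bW$ into a superstack $\cP$ of dimension $(N-3\,|\,N-2)$.

Next, consider the pairs $(h,s)$ of sections of $\cO_C(Z)$ and $L(Z)$ whose Laurent coefficients satisfy $h_{j,-1}=-\xi_js_{j,0}$ and $s_{j,-1}=-\xi_jh_{j,1}$. The vector fields
\[
\sum_j\bigl(h_{j,0}+2\xi_js_{j,1}\bigr)\frac{\partial}{\partial v_j}
+\sum_j\bigl(s_{j,0}+\tfrac32\xi_jh_{j,2}\bigr)\frac{\partial}{\partial \xi_j}
\]
form a distribution $\Gamma$ of rank $(0|r)$, which extends to all of $\cP$. Our main result, Theorem \ref{main}, is that
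\[
\Mb_{0,n,2r}\cong\cP/\Gamma .
\]
For $r\ge1$ it gives a presentation by a fixed algebraic supergroup,
\[
\Mb_{0,n,2r}\cong[Y/G],\qquad
G=\mathbb{G}_m^{\,l}\times\bigl(\mathrm{GL}_r\ltimes(\mathbb{G}_a^{0|1})^r\bigr).
\]
Here $l$ is the number of NS boundary divisors, and the superscheme $Y$ is a frame bundle over $\cP$. The universal curve is obtained from the split one by a single regluing along $Z$. For $n=0$, the open part of this quotient is the space studied in \cite{OV}.

The method is not confined to genus zero. If we replace $a$ by a variable $k$-differential, $k\ge3$, we obtain $\Mb_{g,n,2r}$, for all $g$, $n$ and $r$, as the quotient of an odd vector bundle by a foliation, again given by a closed formula (Theorem \ref{allgenus}). In general $\Mb_{g,n,2r}$ is not itself an odd vector bundle, since it does not even project onto its bosonic reduction \cite{DW,CN}.

Our results have three limitations. We use the existence theorem of \cite{FKP} and do not reprove it. The superscheme $Y$ is given by affine charts and transition functions, not by equations in a representation of $G$. In positive genus we obtain a quotient by a foliation and not by a group.

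The coordinates $(v_j\,|\,\xi_j)$ come from physics. For smooth curves and simple zeros of a $1$-form, they are the super light-cone coordinates of Berkovits \cite{Ber} and of Aoki, D'Hoker and Phong \cite{ADP}; see \cite[Appendix D]{IM} for a review. Lemma \ref{normal} is a form of their description of an interaction point. Producing odd moduli by regluing at isolated points is the geometric form of picture changing \cite{WitRev}. What we add is the extension over colliding zeros and stable curves, and the computation of the quotient.

Several other descriptions of supermoduli spaces are close to ours in purpose. Cacciatori, Grushevsky and Voronov \cite{CGV} treat smooth genus zero curves with NS punctures. As reported in \cite[Section 3.3]{Don}, they also have global coordinates for curves with only Ramond punctures. Ke{\ss}ler, Sheshmani and Yau \cite{KSY1,KSY2} describe stable genus zero curves with NS punctures by quotients, one tree type at a time. Ott \cite{OttTeich} presents the moduli of smooth curves of genus $g>1$ as a quotient of a space of framed curves. We know of no earlier explicit presentation of $\Mb_{0,n,2r}$ for general $n$ and $r$.

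\section{Notation and Conventions}

We work over $\C$, with superschemes of finite type. Punctures are labeled, $N=n+2r$, and $2g-2+N>0$. We abbreviate $\Mb_{g,n,2r}$ to $\Mb$. If $V$ is a vector bundle on an ordinary stack, its \emph{odd total space} is $\operatorname{Spec}\bigwedge V^\vee$.

Sections may have coefficients in the functions on an arbitrary base superscheme. A tangent vector is described as a deformation with coefficients in a square-zero ideal $I$ of the base. A prime denotes $d/dz$, and $u_m$ is the coefficient of $z^m$ in a Laurent series $u$. For odd $\chi(z)$ we have $\chi^2=(\chi')^2=0$.

A Deligne--Mumford superstack has the same \'etale site as its bosonic reduction, and is determined by its structure sheaf on that site. We use the inverse function theorem in the following form: a morphism of smooth Deligne--Mumford superstacks is an isomorphism if it is one on bosonic reductions and on odd tangent spaces. For cohomology and base change on superschemes we refer to \cite{BHP}.

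\section{Stable Super Riemann Surfaces}

We need the following facts about the moduli problem. We write $R$ for the Ramond divisor and $P$ for the divisor attached to the NS punctures. The same letters denote their bosonic reductions.

\begin{theorem}[{\cite{Del}, \cite[Theorem A and Sections 2--4, 7]{FKP}}]\label{facts}
\leavevmode
\begin{enumerate}
\item $\Mb$ is a smooth proper Deligne--Mumford superstack, in which the smooth curves are dense. The universal curve $\pi:X\to\Mb$ is flat with Cohen--Macaulay fibers. Its superconformal structure is given by a derivation $\delta:\cO_X\to\omega_X(R)$, where $\omega_X$ is the relative dualizing sheaf.
\item The bosonic reduction $\Sb$ parametrizes stable $N$-pointed curves $C$ with a torsion-free rank one sheaf $L$ and an isomorphism $L\cong\mathcal{H}om(L,\omega_C(R))$. Over $\Sb$,
\[
\cO_X=\cO_C\oplus\Pi L,\qquad \omega_X(R)=\omega_C(R)\oplus\Pi L,\qquad \delta=d\oplus\mathrm{id}.
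\]
\item Put $\Omega=\omega_C(P+R)$ and $A=L\otimes\Omega^{-1}$. The sheaf of odd infinitesimal automorphisms of the supercurve of $(C,L)$ is $A$. The odd tangent space to $\Mb$ at $(C,L)$ is $H^1(C,A)$.
\item The line bundle $\omega_X^{\otimes2}$ on the smooth locus of $\pi$ extends to a line bundle on $X$, denoted in the same way.
\item A node at which $L$ is not invertible, called an NS node, has the miniversal deformation
\[
z_1z_2=-\epsilon^2,\quad z_1\theta_2=\epsilon\theta_1,\quad z_2\theta_1=-\epsilon\theta_2,\quad\theta_1\theta_2=0 .
\]
The equations $\epsilon=0$ define the NS boundary divisors of $\Mb$.
\end{enumerate}
\end{theorem}

A morphism $T\to\Sb$ from a superscheme gives a supercurve over $T$ by pullback. We call it the \emph{split} curve and denote it by $X_0$. Away from the nodes and punctures, a coordinate $z$ on $C$ and a generator $dz^{1/2}$ of $L$ give superconformal coordinates $(z\,|\,\theta)$ on $X_0$. Put $D=\partial_\theta+\theta\partial_z$ and $\sigma=[dz|d\theta]$. Then $\delta u=(Du)\sigma$, and a superconformal change to coordinates $(\tilde z\,|\,\tilde\theta)$ multiplies $\sigma$ by $D\tilde\theta$.

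\subsubsection*{Logarithmic differentials}

Let $\cE_1\subset\omega_X(P+R)$ consist of the sections whose polar part along $P$ is killed by the ideal of the NS punctures. In superconformal coordinates centered at such a puncture, this means that the polar part is a constant multiple of $\theta z^{-1}\sigma$. The sheaf $\cE_1$ is an extension of $n$ line bundles on the base by $\omega_X(R)$, so it is flat over the base. For $k\ge1$ put
\[
\cE_k=\cE_1\otimes\bigl(\omega_X^{\otimes2}(P+2R)\bigr)^{\otimes(k-1)},\qquad L_k=L\otimes\Omega^{k-1}.
\]

Consider a family over a smooth base in which the smooth curves are dense. The nodes have codimension two in it, and $\cE_k$ is Cohen--Macaulay there, so sections of $\cE_k$ extend uniquely across the nodes. Thus $\cE_k$ is determined by its restriction to the smooth locus. In particular, over $\Sb$,
\[
\cE_k=\Omega^k\oplus\Pi L_k .
\]
An even section of $\cE_k$ on $X_0$ is locally $(\beta+\theta b)\sigma^{2k-1}$. Here $b\,dz^k$ is a section of $\Omega^k$ with even coefficients, and $\beta\,dz^{k-1/2}$ is a section of $L_k$ with odd coefficients. For a section $a$ of $\Omega^k$ we write $\Phi_a=\theta a\,\sigma^{2k-1}$.

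From now on we assume that either $k\ge2$, or $k=1$ and $g=0$.

\begin{lemma}\label{vanishing}
On every stable spin curve, $H^1(\Omega^k)=H^1(L_k)=H^0(A)=0$. Hence $\pi_*\cE_k$ is a vector bundle whose formation commutes with base change. If $g=0$, the same holds for $\pi_*\cO_X$, which has rank $(1|r)$.
\end{lemma}

\begin{proof}
By duality, we must show that $\omega_C\otimes\Omega^{-k}$, $L(-R)\otimes\Omega^{1-k}$ and $A$ have no sections. The last two sheaves are torsion-free, so we may replace a section by its square. The squares lie in $\omega_C(-R)\otimes\Omega^{2-2k}$ and $\Omega^{-1}$, respectively.

Since $\Omega$ is ample, its negative powers have no sections. This deals with $A$, and with the other two sheaves when $k\ge2$. For $k=1$ and $g=0$ we use $H^0(\cO_C(-P-R))=H^0(\omega_C)=0$.

The remaining claims follow from cohomology and base change. The rank is computed on a smooth rational curve, where $\deg L=r-1$.
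\end{proof}

\section{Regluing}

Over any base, an even superconformal vector field in the coordinates $(z\,|\,\theta)$ has the form $Q_\chi+K_e$, where
\[
Q_\chi=\theta\chi\,\partial_z+\chi\,\partial_\theta,\qquad K_e=e\,\partial_z+\half e'\theta\,\partial_\theta,
\]
with $\chi(z)$ odd and $e(z)$ even. The field $Q_\chi$ depends only on the section $\chi\,dz^{-1/2}$ of $A$. We have $Q_\chi^2z=0$ and $Q_\chi^3\theta=0$, so its exponential is the superconformal transformation
\begin{equation}\label{gchi}
g_\chi:\qquad \tilde z=z+\theta\chi,\qquad\tilde\theta=\theta+\chi+\half\theta\chi\chi'.
\end{equation}
It has $D\tilde\theta=1+\half\chi\chi'+\theta\chi'$. For $h,b$ even and $s,\beta$ odd, substitution gives
\begin{equation}\label{onfunctions}
g_\chi^*(h+\theta s)=h+\chi s+\theta\bigl(s+\chi h'+\half\chi\chi's\bigr)
\end{equation}
and $g_\chi^*\bigl((\beta+\theta b)\sigma^{2k-1}\bigr)=(\tilde\beta+\theta\tilde b)\sigma^{2k-1}$, where
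\begin{equation}\label{onforms}
\begin{aligned}
\tilde\beta&=\beta+\chi b+(k-\half)\chi\chi'\beta,\\
\tilde b&=b+\chi\beta'+(2k-1)\chi'\beta+(1-k)\chi\chi'b .
\end{aligned}
\end{equation}
The field $K_e$ acts on $\beta$ and $b$ by $e\beta'+(k-\half)e'\beta$ and $eb'+ke'b$.

\begin{definition}
Let $T\to\Sb$ be a morphism, and let $Z\subset C$ be a relative effective divisor disjoint from the nodes and punctures. Let $\chi$ be a section of $A$ on the formal neighborhood of $Z$, with odd coefficients and with poles along $Z$. The curve $X_\chi$ equals $X_0$ outside $Z$. A function $u$ on $X_0\setminus Z$ is regular along $Z$ on $X_\chi$ if its \emph{inner expansion} $g_\chi^*u$ has no pole.
\end{definition}

This is an algebraic construction. The odd ideal of $T$ is nilpotent, so the Campbell--Hausdorff series for $g_\chi^{-1}g_{\chi_1}$ is finite. It has no pole if $\chi_1-\chi$ vanishes to high enough order along $Z$. Locally on $T$ we may therefore assume that $\chi$ is defined on a punctured Zariski neighborhood of $Z$. Then $X_\chi$ is glued from two open subsets of $X_0$ by a superconformal automorphism, so it is a stable super Riemann surface over $T$.

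The sheaves $\cE_k$ of $X_\chi$ and $X_0$ agree outside $Z$. This is clear on the smooth locus. It extends across the nodes because $X_\chi$ is locally pulled back from a smooth base parametrizing $C$, $L$, $Z$ and a jet of $\chi$.

We also use the even version of this construction. Let $\zeta$ be a formal coordinate along a section of $C$ which avoids the nodes and punctures. Suppose that $\hat\zeta-\zeta$ is a Laurent series with even coefficients in a nilpotent ideal. Declaring $\hat\zeta$ to be the regular coordinate and $d\hat\zeta^{1/2}$ the generator of $L$ gives a new family of spin curves. We say that $C$ is \emph{refilled} with $\hat\zeta$.

\subsubsection*{Normal forms at a simple zero}

In the next three lemmas, $\Lambda$ is the ring of functions on an affine base. The disc and the punctured disc have rings of functions $\Lambda[[z]][\theta]$ and $\Lambda((z))[\theta]$. All their automorphisms are continuous, $\Lambda$-linear and superconformal.

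\begin{lemma}\label{rigid}
Let $\varphi$ be an automorphism of the punctured disc which is the identity modulo a nilpotent ideal of $\Lambda$. If $\varphi$ fixes $\half z^2$, or fixes $\theta z\,\sigma^{2k-1}$ for some $k\ge2$, then $\varphi$ is the identity.
\end{lemma}

\begin{proof}
By induction on the order of nilpotence, we may assume that $\varphi=1+Q_\lambda+K_e$ with coefficients in a square-zero ideal. Then $\varphi$ changes $\half z^2$ by $ez+\theta\lambda z$, and it changes $\theta z\sigma^{2k-1}$ by $\bigl(\lambda z+\theta(e+kze')\bigr)\sigma^{2k-1}$. In either case $\lambda=e=0$. In the second case we use that $1+km\ne0$ for all integers $m$.
\end{proof}

Consequently, two ways of filling in a punctured disc coincide if they agree modulo nilpotents and give $\half z^2$, or $\theta z\sigma^{2k-1}$ with $k\ge2$, the same inner expansion.

\begin{lemma}\label{normal}
Let $\psi\in\Lambda[[z]]$ be odd. There is an automorphism of the disc, equal to the identity modulo odd elements of $\Lambda$, which takes $\half z^2+\theta\psi$ to
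\[
\psi_0\psi_1+\half z^2+\theta\bigl(\psi_0+\half\psi_0\psi_1\psi_2\bigr).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_0+z\rho$. By \eqref{onfunctions}, $g_{-\rho}$ takes our function to
\[
\half z^2+\psi_0\rho+\theta\bigl(\psi_0+\half\psi_0\rho\rho'\bigr).
\]
Write $\psi_0\rho=\psi_0\psi_1+ze$ and $\half\psi_0\rho\rho'=\half\psi_0\psi_1\psi_2+z\lambda$. The series $e$ and $\lambda$ have coefficients in the square-zero ideal $(\psi_0)$, and the function equals $\half z^2$ modulo this ideal. So $1-Q_\lambda-K_e$ subtracts exactly $ze+\theta z\lambda$.
\end{proof}

Now let $\xi\in\Lambda$ be odd and put $\chi=\xi/z$. Then $\chi\chi'=0$, and
\begin{equation}\label{standardform}
g_\chi^*\bigl(\theta z\,\sigma^{2k-1}\bigr)=(\xi+\theta z)\sigma^{2k-1},\qquad g_\chi^*\bigl(\half z^2\bigr)=\half z^2+\theta\xi .
\end{equation}

\begin{lemma}\label{variation}
Let $\dot\Phi=(\beta+\theta b)\sigma^{2k-1}$ be an even section on the punctured disc, and let $\chi=\xi/z$.
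\begin{enumerate}
\item $g_\chi^*\dot\Phi$ is regular if and only if $\beta$ has at most a simple pole, $b$ has at most a double pole, and
\begin{equation}\label{relations}
\beta_{-1}=-\xi b_0,\qquad b_{-2}=(2k-1)\xi\beta_0,\qquad b_{-1}=(2k-2)\xi\beta_1 .
\end{equation}
\item Suppose that this holds and that $\dot\Phi$ has coefficients in a square-zero ideal $I$. Then an automorphism of the disc, equal to the identity modulo $I$, takes $g_\chi^*(\theta z\sigma^{2k-1}+\dot\Phi)$ to $(\xi+\dot\xi+\theta z)\sigma^{2k-1}$, where
\[
\dot\xi=\beta_0+\frac{3}{2k+2}\,\xi b_1 .
\]
\item If moreover $k=1$ and $\dot\Phi=\delta(h+\theta s)$, with $h$ and $s$ having coefficients in $I$, then the same automorphism takes $g_\chi^*(\half z^2+h+\theta s)$ to $\dot v+\half z^2+\theta(\xi+\dot\xi)$, where
\[
\dot v=h_0+2\xi s_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{onforms},
\[
\tilde\beta=\beta+\frac{\xi b}{z},\qquad\tilde b=b+\frac{\xi\beta'}{z}-(2k-1)\frac{\xi\beta}{z^2}.
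\]
In particular $\xi\tilde\beta=\xi\beta$ and $\xi\tilde b=\xi b$. Either condition in (1) implies that $\xi\beta$ and $\xi b$ are regular. Given that, the second condition says precisely that the polar parts of $\tilde\beta$ and $\tilde b$ vanish.

(2) The automorphism $1+Q_\lambda+K_e$ does the job if
\begin{align}
\tilde\beta+\lambda z+(k-\half)e'\xi&=\dot\xi,\label{eqone}\\
\tilde b+(2k-1)\lambda'\xi+e+kze'&=0.\label{eqtwo}
\end{align}
The operator $e\mapsto e+kze'$ is invertible on power series. So \eqref{eqtwo}, multiplied by $\xi$, determines $\xi e$. Then \eqref{eqone} determines $\lambda$ and the constant $\dot\xi$, and finally \eqref{eqtwo} determines $e$. We find $(k+1)\xi e_1=-\xi b_1$ and
\[
\dot\xi=\tilde\beta_0+(k-\half)\xi e_1=\beta_0+\xi b_1-\frac{2k-1}{2k+2}\,\xi b_1 .
\]

(3) By (2), the transformed function has the stated form for some constant $\dot v$, namely its value at $z=\theta=0$. By \eqref{onfunctions}, this value is $h_0+\xi s_1+\lambda_0\xi$. Take the coefficient of $z$ in \eqref{eqone} and multiply it by $\xi$. Since $\beta=s$, we get $\lambda_0\xi=\xi s_1$.
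\end{proof}

\section{The Moduli Problem}

\subsection{Curves with a differential}

Let $\bH_k\to\Mb$ be the total space of $\pi_*\cE_k$. It is a smooth Deligne--Mumford superstack, parametrizing pairs $(X,\Phi)$ with $\Phi$ an even section of $\cE_k$. Its bosonic reduction parametrizes triples $(C,L,a)$ with $a\in H^0(C,\Omega^k)$.

We call $a$ \emph{admissible} if it generates $\Omega^k$ at all nodes and punctures and is nonzero on each component. We write $Z$ for its divisor of zeros.

\begin{proposition}\label{tangent}
Let $a$ be admissible and let $\eta$ be an odd parameter. For a section $\psi$ of $L_k$ on the formal neighborhood of $Z$, the pair $(X_{\eta\psi/a},\Phi_a)$ is an odd tangent vector to $\bH_k$ at $(C,L,a)$. This construction identifies the odd tangent space with $H^0(L_k|_Z)$.
\end{proposition}

\begin{proof}
By \eqref{onforms}, the inner expansion of $\Phi_a$ is $(\eta\psi+\theta a)\sigma^{2k-1}$, which is regular. The tangent vector is linear in $\psi$. It vanishes if $\psi|_Z=0$, since $\psi/a$ is then regular.

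Multiplication by $a$ gives an exact sequence $0\to A\to L_k\to L_k|_Z\to0$. By Lemma \ref{vanishing} we obtain
\[
0\to H^0(L_k)\to H^0(L_k|_Z)\to H^1(A)\to0 .
\]
The odd tangent space to $\bH_k$ is also an extension of $H^1(A)$ by $H^0(L_k)$, and we compare the two.

The Kodaira--Spencer class of $X_{\eta\psi/a}$ is, up to a fixed sign, the image of $\psi|_Z$ in $H^1(A)$. If $\psi$ is a global section of $L_k$, then $g_{\eta\psi/a}$ is an automorphism of $X_0\setminus Z$. It identifies our pair with $(X_0,(\eta\psi+\theta a)\sigma^{2k-1})$, which is the vertical vector $\psi$. So our map is an isomorphism on both the subspace and the quotient.
\end{proof}

\subsubsection*{The standard family}

Consider a family of admissible triples $(C,L,a)$ with simple zeros. \'Etale locally on the base, the zeros are disjoint sections $c_j$, and there are formal coordinates $\zeta_j$ along them with
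\[
a=\zeta_j\,d\zeta_j^{\,k}.
\]
These coordinates, and the generators $d\zeta_j^{1/2}$ of $L$, are unique up to roots of unity. We write $u_{j,m}$ for the Laurent coefficients of a section $u$ in the coordinate $\zeta_j$ and the corresponding frame.

The frames $d\zeta_j^{k-1/2}$ give fiber coordinates $\xi_j$ on the odd total space of $\pi_*(L_k|_Z)$. Over this total space, the section $\chi$ given near $c_j$ by
\[
\chi=\xi_j\,\zeta_j^{-1}d\zeta_j^{-1/2}
\]
does not depend on the roots of unity. By \eqref{standardform}, $\Phi_a$ is regular on $X_\chi$. We call $(X_\chi,\Phi_a)$ the \emph{standard family}.

\subsection{A presentation in every genus}

Let $k\ge3$. Let $\cQ$ be the ordinary stack of admissible triples $(C,L,a)$ with simple zeros, and let $\bW_k\to\cQ$ be the odd total space of $\pi_*(L_k|_Z)$.

A section $b$ of $\Omega^k$ with poles along $Z$ defines a tangent vector $\partial_b$ to $\cQ$, as follows. Keep $C\setminus Z$ fixed, replace $a$ by $a+b$, and refill $C$ at $c_j$ with
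\[
\hat\zeta_j=\zeta_j+\sum_m\frac{b_{j,m}}{1+km}\,\zeta_j^{\,m}.
\]
To first order, $a+b=\hat\zeta_j\,d\hat\zeta_j^{\,k}$. We lift $\partial_b$ to $\bW_k$ by keeping the $\xi_j$ constant.

\begin{theorem}\label{allgenus}
For all $g,n,r$ and $k\ge3$, the standard family defines a smooth, surjective, representable morphism $\bW_k\to\Mb_{g,n,2r}$ with connected fibers. Its vertical tangent vectors are exactly
\begin{equation}\label{foliation}
\partial_b+\sum_j\Bigl(\beta_{j,0}+\frac{3}{2k+2}\,\xi_jb_{j,1}\Bigr)\frac{\partial}{\partial\xi_j},
\end{equation}
where $b$ and $\beta$ are global sections of $\Omega^k(2Z)$ and $L_k(Z)$ which satisfy \eqref{relations} at each $c_j$, with $\xi=\xi_j$. The structure sheaf of $\Mb_{g,n,2r}$, as a sheaf on $\Sb$, consists of the functions on $\bW_k$ annihilated by these vectors.
\end{theorem}

\begin{proof}
The standard family gives a morphism from $\bW_k$ to the open substack of $\bH_k$ with bosonic reduction $\cQ$. It is the identity on bosonic reductions. By Proposition \ref{tangent} and the inverse function theorem, it is an isomorphism.

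Thus $\bW_k$ is open in a vector bundle over $\Mb$. It meets every fiber by Bertini's theorem, because $\Omega^k$ is very ample for $k\ge3$ \cite[Section 1]{Knu}. This proves the first assertion.

A vertical tangent vector at $(X_\chi,\Phi_a)$ is a pair $(X_\chi,\Phi_a+\dot\Phi)$, where $\dot\Phi$ is a global section of $\cE_k$ with coefficients in a square-zero ideal $I$. By Lemma \ref{variation}(1), these sections correspond to the pairs $(b,\beta)$ in the statement. We must show that the vector is \eqref{foliation}. Both vectors depend algebraically on the point, so we may assume that $C$ is smooth.

The automorphism $g_{-\beta/a}$ of $X_0\setminus Z$ takes $\Phi_a+\dot\Phi$ to $\Phi_{a+b}$, by \eqref{onforms}. So our pair is a filling of $(X_0\setminus Z,\Phi_{a+b})$. By Lemma \ref{variation}(2), the inner expansion of the differential at $c_j$ can be taken to be $(\xi_j+\dot\xi_j+\theta z)\sigma^{2k-1}$.

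The member of the standard family given by \eqref{foliation} is another filling of $(X_0\setminus Z,\Phi_{a+b})$. It has the same inner expansions, and agrees with the first modulo $I$. The two coincide by Lemma \ref{rigid}, applied in the coordinates $\hat\zeta_j$.

For the last assertion, trivialize $\pi_*\cE_k$ over an \'etale chart of $\Mb$. In characteristic zero, a function on a fiberwise dense open subset of a trivial vector bundle comes from the base exactly when its vertical derivatives vanish.
\end{proof}

\subsection{The superstack $\cP$ in genus zero}

For the rest of the paper, $g=0$ and $k=1$. We no longer let the differential vary, and for this reason we must allow its zeros to collide.

A section of $\cE_1$ has a residue at each puncture, the coefficient of $\theta z^{-1}[dz|d\theta]$. The residue is independent of the coordinates and vanishes on $\delta\cO_X$. Let $\cP\subset\bH_1$ be the substack on which the residues at the first $N-1$ punctures equal $1$. Put $\Gamma=\pi_*\cO_X/\cO_{\Mb}$, a vector bundle of rank $(0|r)$.

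\begin{lemma}\label{torsor}
The action $\Phi\mapsto\Phi+\delta\gamma$ makes $\cP\to\Mb$ a $\Gamma$-torsor. The bosonic reduction of $\cP$ is $\Sb$, and the corresponding differential $a$ is admissible on every curve.
\end{lemma}

\begin{proof}
Consider the complex of vector bundles
\[
0\to\Gamma\xrightarrow{\ \delta\ }\pi_*\cE_1\xrightarrow{\ \mathrm{Res}\ }\cO_{\Mb}^{\,N-1}\to0 .
\]
Its fiber at $(C,L)$ is the direct sum of the identity of $H^0(L)$ and the residue isomorphism $H^0(\Omega)\cong\C^{N-1}$. So the complex is exact, which gives the torsor and its bosonic reduction.

The residue of $a$ at the last puncture is $1-N$. At a node it is, up to sign, the number of punctures on the side not containing the last one. All these residues are nonzero, so $a$ is admissible.
\end{proof}

Thus $Z$ is finite and flat of degree $N-2$ over all of $\Sb$. Let $\bW\to\Sb$ be the odd total space of $\pi_*(L|_Z)$.

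\subsubsection*{Coordinates at simple zeros}

On a smooth curve with the last puncture at infinity, $a=d\log f$ with $f=\prod_{i<N}(z-z_i)$. Let $\So\subset\Sb$ be the open substack where $C$ is smooth and the zeros $c_j$ of $a$ are simple. It is dense, since a general polynomial has simple critical points. Let $\bW^\circ$ and $\cP^\circ$ be the parts of $\bW$ and $\cP$ over $\So$.

Put $v_j=\log f(c_j)$. These are defined up to a common constant, and $\log f=v_j+\half\zeta_j^2$ near $c_j$. Given nilpotent even $\nu_j$, refill $C$ at $c_j$ with
\begin{equation}\label{shift}
\hat\zeta_j=\zeta_j\sqrt{1-2\nu_j\zeta_j^{-2}} .
\end{equation}
The function $f$ extends to the new curve, with $\log f=v_j+\nu_j+\half\hat\zeta_j^2$. So this refilling replaces $v_j$ by $v_j+\nu_j$. It follows that the $N-3$ ratios $f(c_j)/f(c_1)$ have independent differentials, and hence are \'etale coordinates on $\So$. The logarithms only simplify notation: the vector fields $\partial/\partial v_j$, whose sum is zero, and nilpotent shifts of the $v_j$ are algebraic.

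\subsubsection*{Charts and transition functions}

Let $U\subset\overline{M}_{0,N}$ be an affine open set. A subscript $U$ denotes the part of a stack over $U$. The map $\Sb\to\overline{M}_{0,N}$ is proper and quasi-finite, so quasi-coherent sheaves on $\Sb_U$ have no higher cohomology. Therefore the surjections
\[
\pi_*(L|_{(m+1)Z})\to\pi_*(L|_{mZ})
\]
split over $\Sb_U$. Choose splittings, and let $\psi=\psi_U$ be the resulting extension of the tautological section of $L|_Z$ over $\bW_U$ to the formal neighborhood of $Z$. We call $\psi$ a \emph{lift}.

Over $\So$ we have $\psi_{j,0}=\xi_j$, and the other coefficients $\psi_{j,m}$ are linear in $\xi_1,\dots,\xi_{N-2}$. Define an automorphism $\tau_U$ of $\bW^\circ_U$ by
\begin{equation}\label{tau}
v_j\mapsto v_j+\psi_{j,0}\psi_{j,1},\qquad\xi_j\mapsto\psi_{j,0}+\half\psi_{j,0}\psi_{j,1}\psi_{j,2}.
\end{equation}
It depends only on the first two splittings.

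\begin{proposition}\label{charts}
The family $(X_{\psi/a},\Phi_a)$ defines an isomorphism $\iota_U:\bW_U\to\cP_U$. The standard family defines an isomorphism $\iota^\circ:\bW^\circ\to\cP^\circ$. On $\bW^\circ_U$ we have $\iota_U=\iota^\circ\circ\tau_U$.
\end{proposition}

\begin{proof}
For $k=1$, formula \eqref{onforms} gives
\[
g_{\psi/a}^*\Phi_a=(\psi+\theta a)\sigma .
\]
This is regular whatever the multiplicities of the zeros of $a$. Regluing does not affect the residues at the punctures. So both families define morphisms to $\cP$, and both are the identity on bosonic reductions. Since $\cP$ is cut out in $\bH_1$ by even equations with independent differentials, the two have the same odd tangent spaces. Proposition \ref{tangent} and the inverse function theorem show that $\iota_U$ and $\iota^\circ$ are isomorphisms.

On $X_{\psi/a}$, the inner expansion of $\half\zeta_j^2$ at $c_j$ is $\half z^2+\theta\psi$, by \eqref{onfunctions}. By Lemma \ref{normal}, a change of inner coordinates turns it into
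\[
\nu_j+\half z^2+\theta\hat\xi_j,\qquad\text{where}\quad\nu_j=\psi_{j,0}\psi_{j,1},\quad\hat\xi_j=\psi_{j,0}+\half\psi_{j,0}\psi_{j,1}\psi_{j,2}.
\]

Now take the member of the standard family with coordinates $(v_j+\nu_j\,|\,\hat\xi_j)$. Its spin curve is the refilling \eqref{shift}, so it is also a filling of $(X_0\setminus Z,\Phi_a)$. By \eqref{standardform}, it gives $\half\zeta_j^2=\nu_j+\half\hat\zeta_j^2$ the same inner expansion. The two fillings agree modulo odd functions, so they coincide by Lemma \ref{rigid}.
\end{proof}

\subsubsection*{The action of $\Gamma$}

\begin{proposition}\label{action}
On $\bW^\circ\cong\cP^\circ$, the sections of $\Gamma$ are the pairs $(h,s)$ of global sections of $\cO_C(Z)$ and $L(Z)$, with $h$ taken modulo constants, such that
\begin{equation}\label{gammaeq}
h_{j,-1}=-\xi_js_{j,0},\qquad s_{j,-1}=-\xi_jh_{j,1}\qquad\text{for all }j .
\end{equation}
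The pair $(h,s)$ acts by the vector field
\begin{equation}\label{gammafield}
\sum_j\bigl(h_{j,0}+2\xi_js_{j,1}\bigr)\frac{\partial}{\partial v_j}
+\sum_j\bigl(s_{j,0}+\tfrac32\xi_jh_{j,2}\bigr)\frac{\partial}{\partial \xi_j}.
\end{equation}
\end{proposition}

\begin{proof}
A function $\gamma=h+\theta s$ on $X_0\setminus Z$ is regular on the standard curve if and only if $\delta\gamma=(s+\theta h')\sigma$ is. With $k=1$, $\beta=s$ and $b=h'$, the conditions of Lemma \ref{variation}(1) become \eqref{gammaeq}.

Let $\gamma$ have coefficients in a square-zero ideal $I$, and let $\dot v_j$, $\dot\xi_j$ be the coefficients in \eqref{gammafield}. The automorphism $g_{-s/a}$ of $X_0\setminus Z$ takes $\log f+\gamma$ to $\log f+h$. So $(X_\chi,\Phi_a+\delta\gamma)$ is a filling of $(X_0\setminus Z,\Phi_{a+dh})$. By Lemma \ref{variation}(2) and (3), the inner expansion of $\log f+h$ in this filling can be taken to be
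\[
v_j+\dot v_j+\half z^2+\theta(\xi_j+\dot\xi_j).
\]

Refill $C$ at $c_j$ with $\hat\zeta_j=\zeta_j+(h-\dot v_j)/\zeta_j$. Then $\log f+h=v_j+\dot v_j+\half\hat\zeta_j^2$. The function $f(1+h)$ is regular along $Z$ on the refilled curve and has the same divisor as $f$. So this curve has coordinates $v_j+\dot v_j$.

The standard family over it, with odd coordinates $\xi_j+\dot\xi_j$, is a second filling of $(X_0\setminus Z,\Phi_{a+dh})$. It has the same inner expansions as the first and agrees with it modulo $I$. Lemma \ref{rigid} completes the proof.
\end{proof}

\subsection{Construction of $\Mb_{0,n,2r}$ as a quotient superstack}

Let $\Delta_1,\dots,\Delta_l$ be the NS boundary divisors. They correspond to the partitions of the punctures into two sets, each having at least two elements and an even number of Ramond punctures. Regluing does not change a curve near its nodes. Hence, in each chart $\bW_U$, the divisor $\Delta_i$ is the pullback of the corresponding divisor on $\Sb$.

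Let $Y\to\cP$ be the bundle of frames of $\Gamma$ and of the line bundles $\cO(\Delta_i)$, and put
\[
G=\mathbb{G}_m^{\,l}\times\bigl(\mathrm{GL}_r\ltimes(\mathbb{G}_a^{0|1})^r\bigr).
\]
The factors $\mathbb{G}_m^l$ and $\mathrm{GL}_r$ change the frames. An element $(t_1,\dots,t_r)$ of the odd factor sends $\Phi$ to $\Phi+\sum t_i\,\delta\gamma_i$, where $(\gamma_i)$ is the frame of $\Gamma$.

\begin{theorem}\label{main}
Let $N=n+2r\ge3$. Cover $\overline{M}_{0,N}$ by affine open sets $U$, and choose a lift $\psi_U$ over each.
\begin{enumerate}
\item The maps $\tau_{U_2}^{-1}\tau_{U_1}$ defined by \eqref{tau} extend to automorphisms of $\bW_{U_1\cap U_2}$. They glue the $\bW_U$ into the smooth proper superstack $\cP$, of dimension $(N-3\,|\,N-2)$. The pullback of the universal curve to $\bW_U$ is $X_{\psi_U/a}$.
\item The vector fields \eqref{gammafield}, subject to \eqref{gammaeq}, extend to a distribution $\Gamma$ of rank $(0|r)$ on $\cP$, and
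\[
\Mb_{0,n,2r}\cong\cP/\Gamma .
\]
Explicitly, a function on $\Mb_{0,n,2r}$ over an \'etale $B\to\Sb_U$ is a function $u(v\,|\,\xi)$ on $\bW^\circ\times_{\Sb}B$ such that $\tau_U^*u$ extends to $\bW\times_{\Sb}B$ and the fields \eqref{gammafield} annihilate $u$.
\item If $r=0$, then $\Mb_{0,n,0}=\cP$. If $r\ge1$, then $Y$ is a smooth superscheme, each $Y_U$ is affine, and
\[
\Mb_{0,n,2r}\cong[Y/G].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{charts}, $\tau_{U_2}^{-1}\tau_{U_1}$ is the restriction of $\iota_{U_2}^{-1}\iota_{U_1}$ to a dense open substack. The other claims follow from that proposition and Lemma \ref{torsor}.

(2) By Lemma \ref{torsor}, $\Mb$ is the quotient of $\cP$ by $\Gamma$, and $\Gamma$ is the vertical tangent bundle. Proposition \ref{action} computes it over $\So$. Locally $\cP\cong\Mb\times\mathbb{A}^{0|r}$, so the functions on $\Mb$ are the functions on $\cP$ with vanishing vertical derivatives. This condition can be tested on the dense open substack $\cP^\circ$. By Proposition \ref{charts}, a function $u$ on $\cP^\circ\cong\bW^\circ$ extends to $\cP$ over $B$ if and only if $\tau_U^*u$ extends to $\bW$.

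(3) For $r=0$ the bundle $\Gamma$ is zero. Let $r\ge1$. The bundles $\Gamma$ and $\cO(\Delta_i)$ come from $\Mb$, and $\cP$ is a $\Gamma$-torsor. So $Y\to\Mb$ is a $G$-torsor, and it remains to show that $Y_U$ is an affine superscheme.

A stable pointed curve of genus zero has no nontrivial automorphisms. So an automorphism of $(C,L)$ is a choice of sign on each connected component of $C$ minus its NS nodes. By Theorem \ref{facts}(5), it multiplies the parameter $\epsilon$ of an NS node by the product of the two adjacent signs. If it fixes frames of all the $\cO(\Delta_i)$, all the signs are therefore equal. If it also fixes a frame of $H^0(L)\ne0$, it is the identity.

Thus $Y$ has trivial stabilizers and is an algebraic superspace. The morphism $Y_U\to\cP_U$ is affine, so quasi-coherent sheaves on $Y_U$ have no higher cohomology. By Serre's criterion, $Y_U$ is affine.
\end{proof}

The quotient has dimension $(N-3\,|\,n+r-2)$. For $n=0$ this is the dimension $(2r-3\,|\,r-2)$ found in \cite{OV}.

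\begin{remark}
The action of the odd factor of $G$ on the frames can also be read off in coordinates. The odd coordinate on a Ramond puncture is canonical up to sign and translation \cite[Section 4.2]{Wit}. So the values of $s$ at the Ramond punctures, in the frames $(dz/z)^{1/2}$, are invariants of the function $h+\theta s$. They determine it modulo constants, because $H^0(L(-R))=0$. The odd factor moves a point of $\cP$ along the fields \eqref{gammafield}, keeping fixed these values for each $\gamma_i$, as well as the equation of each $\Delta_i$ in its frame.
\end{remark}

\begin{example}
Let $n=0$ and $r=2$. Over $\So$, choose a coordinate $x$ with $c_1=0$ and $c_2=\infty$. Then $a=x\,dx/p(x)$ for a quartic $p=p_0+\dots+p_4x^4$. The global sections
\[
\psi=(\eta_0+\eta_1x)\sqrt{dx/p}
\]
of $L$ restrict isomorphically to $Z$, so they provide a lift. Expanding at the two zeros gives
\[
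\xi_1=p_0^{-1/4}\eta_0,\qquad\xi_2=(-p_4)^{-1/4}\eta_1,\qquad\psi_{1,0}\psi_{1,1}=\eta_0\eta_1=-\psi_{2,0}\psi_{2,1}.
\]
Put $\mu=p_0^{1/4}(-p_4)^{1/4}$. By \eqref{tau}, the function
\[
u=v_1-v_2-2\mu\,\xi_1\xi_2
\]
satisfies $\tau^*u=v_1-v_2$. Solving \eqref{gammaeq} and substituting in \eqref{gammafield} gives
\[
\dot v_1-\dot v_2=2\mu\,(\dot\xi_1\xi_2+\xi_1\dot\xi_2).
\]
So $u$ is invariant under $\Gamma$. It is a local coordinate on the $(1|0)$-dimensional supermoduli space of four Ramond punctures.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADP} K.~Aoki, E.~D'Hoker and D.~H. Phong, \emph{Unitarity of closed superstring theory}, Nuclear Phys. B 342 (1990), 149--230.

\bibitem{Ber} N.~Berkovits, \emph{Supersheet functional integration and the interacting Neveu--Schwarz string}, Nuclear Phys. B 304 (1988), 537--556.

\bibitem{BHP} U.~Bruzzo, D.~Hern\'andez Ruip\'erez and A.~Polishchuk, \emph{Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, Adv. Math. 415 (2023), 108890.

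\bibitem{CGV} S.~L. Cacciatori, S.~Grushevsky and A.~A. Voronov, \emph{Tree-level superstring amplitudes: the Neveu--Schwarz sector}, arXiv:2403.09600.

\bibitem{CN} M.~Corr\^ea and S.~Noja, \emph{Compactified supermoduli space is almost never projected}, arXiv:2606.06733.

\bibitem{Del} P.~Deligne, Letter to Yu.~I. Manin, 1987.

\bibitem{Don} R.~Donagi, \emph{Ramond correlators and the spinor-valued superstring measure}, arXiv:2612.35607.

\bibitem{DW} R.~Donagi and E.~Witten, \emph{Supermoduli space is not projected}, String-Math 2012, Proc. Sympos. Pure Math. 90 (2015), 19--71.

\bibitem{FKP} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{The moduli space of stable supercurves and its canonical line bundle}, Amer. J. Math. 145 (2023); arXiv:2006.13271.

\bibitem{IM} N.~Ishibashi and K.~Murakami, \emph{Worldsheet theory of light-cone gauge noncritical strings on higher genus Riemann surfaces}, arXiv:1603.08337.

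\bibitem{KSY1} E.~Ke{\ss}ler, A.~Sheshmani and S.-T. Yau, \emph{Super quantum cohomology I: super stable maps of genus zero with Neveu--Schwarz punctures}, arXiv:2010.15634.

\bibitem{KSY2} E.~Ke{\ss}ler, A.~Sheshmani and S.-T. Yau, \emph{Torus actions on moduli spaces of super stable maps of genus zero}, arXiv:2306.09730.

\bibitem{Knu} F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

\bibitem{MZ} S.~F. Moosavian and Y.~Zhou, \emph{On the existence of heterotic-string and type-II-superstring field theory vertices}, arXiv:1911.07154.

\bibitem{OttArtin} N.~Ott, \emph{Algebraicity of supermoduli of curves via Artin's criteria}, arXiv:2603.16254.

\bibitem{OttTeich} N.~Ott, \emph{Super Teichm\"uller space}, arXiv:2610.03488.

\bibitem{OV} N.~Ott and A.~A. Voronov, \emph{The supermoduli space of genus zero super Riemann surfaces with Ramond punctures}, J. Geom. Phys. 185 (2023); arXiv:1910.05655.

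\bibitem{Wit} E.~Witten, \emph{Notes on super Riemann surfaces and their moduli}, arXiv:1209.2459.

\bibitem{WitRev} E.~Witten, \emph{Superstring perturbation theory revisited}, arXiv:1209.5461.

\end{thebibliography}

\end{document}
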